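\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innerthm}{Theorem}
\newenvironment{thm}[1]
  {\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathbb{A}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Ocal}{{\mathcal{O}}}
\newcommand{\mfrak}{{\mathfrak{m}}}
\newcommand{\id}{{\textup{id}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\title{On recurrence and finite categories of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Whang's theorem that finiteness is decidable for finitely generated categories of irreducible varieties in characteristic zero, and of his Burnside criterion for such categories. A single recurrent word replaces the double induction of the original proof. The resulting algorithm lists morphisms and tests one identity, $f^{2N}=f^N$.
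\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}
\subsection{\unskip}
Whang \cite{whang} extended to algebraic varieties two classical facts about a finitely generated monoid of matrices: its finiteness is decidable (Jacob \cite{jacob}, Mandel--Simon \cite{ms}), and it is finite if it is torsion (McNaughton--Zalcstein \cite{mz}). The purpose of this paper is to give a simpler proof of both extensions. Varieties are reduced, separated, and of finite type over a field. A \emph{finite system} in a category consists of finitely many objects and finitely many morphisms among them. The main theorem is the following.

\begin{theorem}[Whang]
\label{mainthm0}
There is an algorithm which takes an explicitly given finite system of irreducible varieties over a field $k$ of characteristic zero, and decides whether the category generated by the system is finite.
\end{theorem}

The form of the input is the same as in \cite{whang}, and is recalled in Section \ref{sect:3.1}. Call an endomorphism \emph{torsion} if it has only finitely many distinct powers, and call a category \emph{torsion} if all its endomorphisms are.

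\begin{theorem}[Whang]
\label{mainthm1}
A finitely generated category of irreducible varieties over a field of characteristic zero is finite precisely when it is torsion.
\end{theorem}

The proofs in \cite{whang} go by a double induction on the dimension and the number of generators. At each stage the system is cut into path-components. A component whose arrows are all dominant is analyzed as a groupoid, and any other component is replaced by two auxiliary systems, one of them on the closure of the image of a non-dominant arrow. The algorithm follows this recursion.

We argue instead with one infinite word. If the category is infinite, there is a sequence of generators whose composites $w_i=s_1\cdots s_i$ are distinct, and in which every initial segment recurs. The closures of the images of the $w_i$ decrease to a subvariety $Z$. By recurrence, infinitely many $w_i$ restrict to distinct dominant self-maps of $Z$. Reduction modulo two primes shows that this cannot happen in a torsion category. The same reduction gives an integer $N$, computed once from the input, such that $f^{2N}=f^N$ for all endomorphisms $f$ if the category is torsion. It then suffices to list morphisms until the list closes up or this identity fails.

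Thus the double induction, the path-components, the groupoids, and the auxiliary systems all disappear, and the algorithm neither tests dominance nor computes the image of a morphism. The arithmetic ingredient is the same as in \cite{whang}, where it is quoted from Bass--Lubotzky \cite{bl}; here we prove the case that we need. We make no claim about running time.

Section \ref{sect:2} proves two elementary lemmas. Theorems \ref{mainthm0} and \ref{mainthm1} are deduced from them in Section \ref{sect:3}.

\subsection{Acknowledgments}
Several ideas are borrowed. Lemma \ref{faithful} combines the observation \cite[Lemma 3.1]{whang} with Minkowski's method, in the form given to it in \cite{bl}. Making the resulting bound uniform over subschemes, by counting in an ambient space, is an idea from \cite{periodic}. Lemma \ref{recurrent} is a standard consequence of Birkhoff's recurrence theorem \cite[Chapter 1]{furstenberg}. Playing recurring words against a chain condition is a technique of semigroup theory, going back to Coudrain--Sch\"utzenberger \cite{cs} and developed by de Luca--Varricchio \cite{dv}. The passage from a Burnside criterion to decidability is well known for matrices; see the introduction of \cite{aglsw}, and see \cite{steinberg,glsw} for other approaches to the matrix criterion. Our contribution is to apply recurrence to the chain of Zariski closures of images, in Proposition \ref{criterion}.

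\section{Background}\label{sect:2}
\subsection{Notations}
A system $S$ has vertex set $S_0$ and arrow set $S_1$, and generates the category $\langle S\rangle$. A category is \emph{finite} if it has finitely many morphisms. We write $uw$ for $u\circ w$, and $\kappa(z)$ for the residue field at a point $z$ of a scheme.

Let us call a scheme \emph{arithmetic} if it is integral, separated, and of finite type over $\Z$, with function field of characteristic zero. For a morphism $w:V\to W$ of arithmetic schemes, let $Z(w)\subseteq W$ be the closure of its image, with the reduced structure. Then $Z(w)$ is arithmetic, $w$ factors through $Z(w)$, and
\begin{equation}
\label{images}
Z(uw)=\overline{u(Z(w))}\subseteq Z(u)
\end{equation}
whenever $uw$ is defined. If $a,b:V\to W$ are morphisms of arithmetic schemes and $h$ is a dominant morphism from any scheme to $V$, then
\begin{equation}
\label{cancel}
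ah=bh\implies a=b.
\end{equation}
Indeed, the equalizer of $a$ and $b$ is then a dense closed subscheme of the reduced scheme $V$.

\subsection{Minkowski--Bass--Lubotzky}
Given an arithmetic scheme $Z$ and an integer $q\geq2$, consider the set
$$J_q(Z)=\coprod_{z\in Z,\ |\kappa(z)|\leq q}\Ocal_{Z,z}/\mfrak_{Z,z}^2,$$
on which the automorphisms of $Z$ act. We say that $q$ is \emph{admissible} for $Z$ if two of the points $z$ in this union have different residue characteristics.

\begin{lemma}
\label{faithful}
Let $q$ be admissible for an arithmetic scheme $Z$. Any monoid $G$ of dominant torsion endomorphisms of $Z$ is a group, and acts faithfully on $J_q(Z)$.
\end{lemma}

\begin{proof}
If $g\in G$ and $g^{i+j}=g^i$ with $j\geq1$, then $g^j=\id$ by \eqref{cancel}. So $G$ is a torsion group. If the action is not faithful, its kernel contains an element $g$ of prime order $\ell$. Choose $z$ with $|\kappa(z)|\leq q$ and residue characteristic different from $\ell$, and let $(\Ocal,\mfrak)$ be its local ring. Then $g$ fixes $z$ and induces an automorphism $\gamma$ of $\Ocal$ which is trivial on $\Ocal/\mfrak^2$, hence on $\mfrak^j/\mfrak^{j+1}$ for all $j\geq0$. Let $a\in\Ocal$ and $b=\gamma a-a$. If $b\in\mfrak^j$, then
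$$0=\gamma^\ell a-a=b+\gamma b+\dots+\gamma^{\ell-1}b\equiv\ell b\pmod{\mfrak^{j+1}},$$
so $b\in\mfrak^{j+1}$ because $\ell$ is a unit in $\Ocal$. By Krull's intersection theorem, $b=0$. Thus $\gamma=\id$, and \eqref{cancel} applied to $\Spec\Ocal\to Z$ gives $g=\id$, a contradiction.
\end{proof}

\subsection{Birkhoff recurrence}
The next lemma holds in any category.

\begin{lemma}
\label{recurrent}
Let $S$ be a finite system with $\langle S\rangle$ infinite. There is a sequence $s_1,s_2,\dots$ in $S_1$ such that:
\begin{enumerate}
    \item[(i)] the composites $w_i=s_1\cdots s_i$, $i\geq1$, are defined and pairwise distinct;
    \item[(ii)] for each $r\geq1$, infinitely many $i$ satisfy $(s_{i+1},\dots,s_{i+r})=(s_1,\dots,s_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a composable word in $S_1$ \emph{geodesic} if no shorter word has the same composite. Since $\langle S\rangle$ is infinite, there are arbitrarily long geodesic words, and any block of consecutive letters in a geodesic word is geodesic. Let $\Omega\subseteq S_1^{\N}$ be the closed set of sequences whose initial segments are all geodesic. It is nonempty by compactness, it is mapped into itself by the shift $\sigma$, and its elements satisfy (i). By compactness and Zorn's lemma, $\Omega$ contains a minimal nonempty closed set $\Omega'$ with $\sigma(\Omega')\subseteq\Omega'$. Take $\omega\in\Omega'$. For every $j$, the closure of $\{\sigma^i\omega:i\geq j\}$ equals $\Omega'$ by minimality, and so contains $\omega$. Hence $\omega$ satisfies (ii).
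\end{proof}

\section{Proofs of Theorems \ref{mainthm0} and \ref{mainthm1}}\label{sect:3}

\subsection{Explicit systems and their models}\label{sect:3.1}
Following \cite[Section 3.1]{whang}, a finite system of varieties over $k$ is \emph{explicitly given} if it is specified as the base change of a system $S$ of separated schemes of finite type over a finitely generated subring $R\subseteq k$. The ring $R$ is given by generators and relations over $\Z$, the vertices by finitely presented affine charts and gluing maps, and the arrows by ring homomorphisms on affine covers. As in \cite{whang}, we use the routine fact that such morphisms can be composed and tested for equality, by Gr\"obner basis computations on charts.

Suppose that $k$ has characteristic zero and that the varieties are irreducible. We first make the vertices of $S$ integral, as is also done in \cite{whang}. Let $K$ be the fraction field of $R$. For $V\in S_0$, the generic fiber $V_K$ is integral because $V_k$ is. Replace $V$ by the reduced closure of $V_K$ in $V$. On a chart $\Spec R[x]/I$, where $x$ is a tuple of variables, this replaces $I$ by $IK[x]\cap R[x]$, an ideal which is computable from $I$ \cite[Section 3]{gtz}. The arrows restrict to the new vertices, and the base change to $k$ is unaffected. Each vertex $V$ is now arithmetic and $V_k\to V$ is dominant, so by \eqref{cancel} distinct morphisms of $\langle S\rangle$ remain distinct over $k$. Therefore $\langle S\rangle$ is isomorphic to the category generated by the original system.

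\subsection{Decidability of finiteness}
Let $S$ be a finite system of arithmetic schemes, and let $C=\langle S\rangle$. Choose positive integers $c,m,q$ such that, for every vertex $V$:
\begin{itemize}
    \item $V$ is covered by at most $c$ open sets, each isomorphic to a closed subscheme of $\A^m_\Z$;
    \item $q$ is admissible for $V$.
\end{itemize}
When $S$ is explicit, $c$ and $m$ can be read off from the charts. As for $q$, the ring $A$ of a nonempty chart is a finitely generated domain of characteristic zero. It maps to a finite field, of characteristic $p$ say, and $A[1/p]\neq0$ maps to a finite field of another characteristic. So $q$ exists, and it is found by trying values in finite fields for the generators of $A$. Put
$$N=(cq^{2m+3})!.$$

\begin{lemma}
\label{group}
Suppose that $C$ is torsion. Let $w:V\to W$ be a morphism of $C$, and let $Z=Z(w)$. Then
$$G_Z=\{g|_Z:g\in\End_C(W),\ \overline{g(Z)}=Z\}$$
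is a finite group of order dividing $N$.
\end{lemma}

\begin{proof}
The morphism $V\to Z$ gives inclusions $\kappa(w(v))\subseteq\kappa(v)$, so $q$ is admissible for $Z$. By Lemma \ref{faithful}, $G_Z$ is a group of permutations of $J_q(Z)$. Up to isomorphism there are at most $q$ fields with at most $q$ elements, so $\A^m_\Z$ has at most $q^{m+1}$ points $z$ with $|\kappa(z)|\leq q$. At each of them the maximal ideal has $m+1$ generators, so $|\Ocal_z/\mfrak_z^2|\leq q^{m+2}$. Both bounds pass to closed subschemes of $\A^m_\Z$, and $Z$, being closed in $W$, is covered by at most $c$ of these. Hence $|J_q(Z)|\leq cq^{2m+3}$.
\end{proof}

\begin{proposition}
\label{criterion}
The following are equivalent:
\begin{enumerate}
    \item[(a)] $C$ is finite.
    \item[(b)] $C$ is torsion.
    \item[(c)] $f^{2N}=f^N$ for every endomorphism $f$ in $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
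Each of (a) and (c) clearly implies (b).

(b)$\implies$(a). Suppose that $C$ is infinite, and take $w_i=s_1\cdots s_i$ as in Lemma \ref{recurrent}. These morphisms have a common target $W$. By \eqref{images} we have $Z(w_1)\supseteq Z(w_2)\supseteq\cdots$, and since $W$ is Noetherian this chain is constant from some term $Z=Z(w_r)$ on. Let $T$ be the infinite set of $i\geq1$ with $(s_{i+1},\dots,s_{i+r})=(s_1,\dots,s_r)$. For $i\in T$ we have $w_iw_r=w_{i+r}$, so $w_i\in\End_C(W)$ and
$$\overline{w_i(Z)}=Z(w_iw_r)=Z(w_{i+r})=Z.$$
Thus $w_i|_Z$ lies in the finite group $G_Z$, and $w_i|_Z=w_j|_Z$ for some $i<j$ in $T$. As $w_r$ factors through $Z$, we get $w_{i+r}=w_iw_r=w_jw_r=w_{j+r}$, contradicting Lemma \ref{recurrent}(i).

(b)$\implies$(c). Let $f\in\End_C(W)$. By \eqref{images}, the chain of irreducible closed sets $W\supseteq Z(f)\supseteq Z(f^2)\supseteq\cdots$ is constant once two consecutive terms agree. Since $\dim W\leq m+1\leq N$, the term $Z=Z(f^N)$ satisfies $\overline{f(Z)}=Z$. Lemma \ref{group} gives $f^N|_Z=\id_Z$, and hence $f^{2N}=f^N$.
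\end{proof}

\begin{thm}{\ref{mainthm0}}
There is an algorithm which takes an explicitly given finite system of irreducible varieties over a field $k$ of characteristic zero, and decides whether the category generated by the system is finite.
\end{thm}

\begin{proof}
Pass to a system $S$ of arithmetic schemes as in Section \ref{sect:3.1}, and compute $N$. Let $B_j$ be the finite set consisting of the identities and the composites of at most $j$ arrows of $S$. For $j=1,2,\dots$, do the following.
\begin{enumerate}
    \item If $B_{j+1}=B_j$, stop and answer ``finite.''
    \item If some endomorphism $f\in B_j$ has $f^{2N}\neq f^N$, stop and answer ``infinite.''
\end{enumerate}
The first answer is correct because $B_j$ then contains every morphism of $\langle S\rangle$, and the second is correct by Proposition \ref{criterion}. If $\langle S\rangle$ is finite, the first test eventually succeeds. If it is infinite, then condition (c) of Proposition \ref{criterion} fails, so the second test eventually succeeds.
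\end{proof}

\subsection{Burnside finiteness criterion}
The second theorem needs no further work.

\begin{proof}[Proof of Theorem \ref{mainthm1}]
Any finite system of varieties over $k$ is the base change of a system of separated schemes of finite type over a finitely generated subring of $k$ \cite[8.8.2, 8.10.5]{ega}. By Section \ref{sect:3.1}, the given category is therefore isomorphic to one generated by a finite system of arithmetic schemes. Now apply the equivalence of (a) and (b) in Proposition \ref{criterion}.
\end{proof}

\begin{remark}
Whang also shows that, over any field, a finitely generated category of irreducible varieties is finite if its cyclic submonoids have bounded order \cite[Theorem 3.3]{whang}. This variant is not used above, but recurrence yields it as well, from the two theorems that he uses: a finitely generated group of automorphisms of a variety is residually finite \cite[Corollary 1.2]{bl}, and a finitely generated residually finite group of finite exponent is finite \cite{z1,z2}.

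Run the proof of (b)$\implies$(a) on the varieties themselves, for which \eqref{images} and \eqref{cancel} still hold. By \eqref{cancel}, $G_Z$ is a group of finite exponent, so it suffices to place the $w_i|_Z$, $i\in T$, in a finitely generated subgroup. Every forward orbit in the minimal set $\Omega'$ meets the open set of sequences beginning with $(s_1,\dots,s_r)$, so by compactness $T$ has bounded gaps. For consecutive $i<j$ in $T$, put $u=s_{i+1}\cdots s_j$. The word $(s_{i+1},\dots,s_{j+r})$ begins with $(s_1,\dots,s_r)$, so $\overline{u(Z)}=Z(uw_r)\subseteq Z$. Hence $(w_i|_Z)^{-1}(w_j|_Z)=u|_Z$, and only finitely many $u$ occur.
\end{remark}

\end{document}
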